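# Sets in which no term divides a sum of r distinct larger terms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix r ≥ 2. Call A ⊂ [N] = {1,…,N} *r-admissible* if there are no a < b₁ < ⋯ < b_r in A with a | b₁+⋯+b_r. Call it *strongly r-admissible* if this still holds when the bᵢ may coincide. Let f_r(N) and f̃_r(N) be the largest sizes of such sets, so that f̃_r ≤ f_r.

**Previous results.** Erdős and Sárközy [5] conjectured that the maximum for two summands is ⌊N/3⌋+1. Bedert [2] proved that f̃₂(N) = ⌈N/3⌉ for large N, which is the best result I know of. His proof uses equal summands throughout. In a footnote he also asserts, without proof, a stability statement for strongly 2-admissible sets.

The distinction between the two notions matters. The set {2n,…,3n} is 2-admissible and exceeds Bedert's bound.

Erdős [4] also asked about r summands. As recorded in [3], the question is whether the maximum is N/(r+1)+O(1). I know of no earlier solution for any r ≥ 3.

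**New results.**

**Theorem 1.** Let r = 2 or r ≥ 6. For all sufficiently large N,
$$f_r(N)=\left\lceil \frac{N+\binom r2}{r+1}\right\rceil,\qquad \tilde f_r(N)=\left\lceil \frac N{r+1}\right\rceil .$$
In particular, f₂(N) = ⌊N/3⌋+1.

**Theorem 2.** Let r = 2 or r ≥ 6. For every ε > 0 there is δ > 0 such that, for large N, every r-admissible A ⊂ [N] with |A| ≥ (1/(r+1)−δ)N has min A ≥ (r/(r+1)−ε)N.

**Theorem 3.** For r = 3, 4, 5 we have limsup f_r(N)/N < 7/(8r).

Theorem 1 contains Bedert's theorem, which we do not assume. It proves the Erdős–Sárközy value for large N under the weaker hypothesis that only distinct summands are forbidden. It also answers Erdős's general question, with the exact maximum, for every r ≥ 6.

I do not settle r = 3, 4, 5, and the thresholds for N are not explicit.

**Method and credit.** Kneser's theorem shows that, for almost every a ∈ A, the larger elements occupy at most about a/r classes modulo a. For many summands, this makes the small elements of A almost-periods of A modulo its least element, and that forces a zero sum.

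For r = 2 we use sums modulo 4. Several ingredients come from [2]: the density of top segments, the dyadic embeddings, the use of (S2) and (S3) below, and the first inequality of Step 2. Step 1 is adapted from Cases 1 and 2 of that paper.

## 2. Set-up

We use three published results.

* **Kneser's theorem [7].** Let S be a nonempty subset of a finite abelian group, and let H be the stabiliser of the r-fold sumset rS. Then |rS| ≥ r|S|−(r−1)|H|.
* **Green's removal lemma [6, Theorem 1.5].** Fix k ≥ 3, and let X₁,…,X_k be subsets of an abelian group of order n. If x₁+⋯+x_k = 0 has o(n^{k−1}) solutions with xᵢ ∈ Xᵢ, then all solutions can be destroyed by deleting o(n) elements from each set.
* **Bardaji–Grynkiewicz [1, Corollary 1.2].** Let V, W ⊂ ℤ be finite and nonempty, with |V+W| ≤ |V|+|W|+min(|V|,|W|)−4. Then V+W contains a progression of |V|+|W|−1 terms whose difference is the gcd of the differences of V+W.

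Put c = limsup f_r(N)/N. The interval (rN/(r+1), N] shows that c ≥ 1/(r+1). Take any sequence of r-admissible sets A = A_N ⊂ [N] with N → ∞ and |A|/N → c.

**Conventions for Sections 2–4.** Sets and integers depend on N. Limits are taken along a fixed nonprincipal ultrafilter, so they all exist.

The *mass* of a set X is μ(X) = lim |X|/N. The *position* of an integer a is lim a/N. In estimates of masses and in endpoints of intervals, we write a for its position.

Thus (α,β] denotes the integers between αN and βN, where the endpoints may be moved by o(N). Its length is β−α. A set *fills* another if it contains all but a null part of it.

Subsets and dilates of admissible sets are admissible. Hence, for fixed q and x,
$$\mu(A\cap q\mathbb Z\cap(0,x])\le cx/q,\qquad \mu(A\cap(x,1])\ge c(1-x).\tag{A1}$$

**Lemma 4.** After deleting o(N) elements from A, we may assume the following for some ω = o(N).

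**(A2)** min A > ω, and no a ∈ A divides a sum of r elements of A exceeding a+ω, even with repetitions.

**(A3)** Uniformly in a ∈ A, the elements of A above a occupy at most a/r+o(N) classes modulo a.

*Proof.* Fix K. Split [N] into K equal intervals and delete the first. Let I be one of the others, and let k ≤ rK.

Consider b₁+⋯+b_r = ka with a ∈ A∩I and all bᵢ in A above I. Every solution has two equal bᵢ, so there are O(N^{r−1}) solutions. The removal lemma in ℤ/2rKNℤ destroys them with o(N) deletions. Do this for all I and k, and let K → ∞ sufficiently slowly. This gives (A2) with ω = N/K ≥ 1.

Let S_a be the set of residues modulo a of the elements exceeding a+ω. Then 0 ∉ rS_a. If S_a is nonempty, let q = q(a) be the index of the stabiliser of rS_a. Then q | a, and Kneser's theorem gives |S_a| ≤ a/r+a/q.

The set rS_a misses its stabiliser, so no element exceeding a+ω is divisible by q. Two elements with the same value of q therefore differ by at most ω. Delete all a with q(a) ≤ (N/ω)^{1/2}. This removes o(N) elements and gives (A3). ∎

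By (A2), no element of A divides another. The main work is the following statement.

**Proposition 5.** Put η = 1/7 if r = 6, and η = 1/8 otherwise. If r = 2 or rc ≥ 1−η, then μ(A∩(0,1/2]) = 0.

## 3. Proof of Proposition 5 for r = 2

We use three facts about nonempty sets V, W.

**(S1)** μ(V+W) ≥ μ(V)+μ(W).

**(S2)** If μ(V+W) < μ(V)+μ(W)+min(μ(V),μ(W)), then V+W contains a progression of mass μ(V)+μ(W). Each of V, W lies in a single class modulo its difference.

**(S3)** If V lies in an interval of length less than 2μ(V), then V+V has mass at least 2μ(V)/q in every class modulo a fixed q.

The first is elementary, and the second is the Bardaji–Grynkiewicz theorem. For (S3), averaging gives two classes with the required sum whose masses in V total at least 2μ(V)/q. This exceeds the capacity of one class, so both meet V and (S1) applies.

Delete the elements of A that lie at most ω above N/2 or at most ω above 2N/3. Put
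$$U=A\cap(\tfrac12,1],\quad T=A\cap(\tfrac23,1],\quad u=\mu(U),\quad \tau=\mu(T).$$
By (A1), u ≥ c/2 ≥ 1/6. Suppose, for a contradiction, that u < c.

Multiply each element of A∩(0,1/2] by the power of 2 that moves it into (1/4,1/2], and call the resulting set Y. In the same way, map A∩(0,2/3] onto a set B ⊂ (1/3,2/3]. Both maps are injective, so
$$\mu(Y)=c-u,\qquad \mu(B)=c-\tau.$$
The odd elements of Y and B belong to A. By (A2), no element of Y has a multiple in U+U, and no element of B has a multiple in T+T.

### Step 1: τ ≤ 1/6

Suppose first that τ > 2/9. Then μ(T+T) ≤ 2/3 < 3τ. By (S2), T+T contains an interval of length 2τ, since T is too large to lie in one class modulo any d ≥ 2. Hence s = min A satisfies 4/9 < s ≤ 1/2. Now (A3) gives c ≤ s/2+(1−2s) < 1/3, a contradiction.

Suppose next that 1/6 < τ ≤ 2/9. Then (S3) applies to T. Let P be the larger parity class of T, so μ(P) ≥ τ/2 > 1/12.

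Assume that μ(P+P) ≥ 3μ(P). The three sets
$$P+P,\qquad \{4y:y\in B,\ y\le\tfrac12\},\qquad \{3y:y\in B,\ y>\tfrac12,\ y\equiv2 \bmod 4\}$$
are disjoint sets of even numbers in (4/3,2]. So these two parts of B have total mass at most 1/3−3τ/2. Each of the other three classes modulo 4 of B∩(1/2,2/3] has mass at most 1/18−τ/6, as we see by multiplying it by 3 and using (S3) with q = 12. Thus
$$c\le\tau+(\tfrac13-\tfrac32\tau)+(\tfrac16-\tfrac12\tau)=\tfrac12-\tau<\tfrac13.$$

Otherwise, by (S2), P+P contains all even numbers of an interval Q = (α,α+2τ] ⊂ (4/3,2]. Then B avoids the following three sets:

* the integers in Q/4, of mass τ/2;
* the even integers in Q/3, of mass τ/3;
* the odd y with 3y ∈ T+T, of mass at least τ/3 by (S3).

Since α ≥ 4/3 ≥ 6τ, the first two are disjoint. The only possible overlap consists of odd numbers in (4/9,1/2], and has mass at most 1/36. So c ≤ τ+1/3−7τ/6+1/36 < 1/3, again a contradiction.

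### Step 2: u < 1/4

The set D₃ = {y : 3y ∈ U+U} lies in (1/3,2/3] and is disjoint from B. For images of elements a ≤ N/2, this follows directly from (A2). If a > N/2+ω and 3a = b+b′, then b, b′ ≥ 3a−N > a+ω, so (A2) applies again. Therefore
$$\mu(D_3)\le\tfrac13-c+\tau\le\tfrac16.$$

Suppose that u ≥ 1/4. The non-multiples of 3 in U have mass at most 1/6. This follows from (S1) if both nonzero classes occur, and is trivial otherwise. Hence V = U∩3ℤ has mass at least 1/12, while 2μ(V) ≤ μ(D₃).

So equality holds throughout. We have u = 1/4, c = 1/3, μ(V) = 1/12 and μ(V+V) = μ(D₃) = 1/6, and B fills (1/3,2/3]∖D₃. Apply (S2) to V+V. The difference of the progression is 3 or 6.

If the difference is 3, then D₃ is an interval of length 1/6 together with a null set. Every multiple of 3 of position less than 1/2 then has a multiple in U+U, so Y∩3ℤ is null. The set Y∩(1/3,1/2] = B∩(1/3,1/2] is a union of at most two intervals up to a null set, so it must be null. But μ(Y) = 1/12, so Y fills (1/4,1/3]. This contradicts μ(Y∩3ℤ) = 0.

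If the difference is 6, then D₃ fills the even numbers of (1/3,2/3]. So B, and hence A, fills the odd ones. It follows that V fills the class 3 mod 6 in (1/2,1]. The odd elements of A∩(1/3,1] thus have mass greater than 1/6. But they are distinct modulo their least element, which has position 1/3. This contradicts (A3).

### Step 3: no long run of multiples of 4 in U+U

Put D = {y : 4y ∈ U+U} ⊂ (1/4,1/2]. It is disjoint from Y, so
$$\mu(D)\le u-\tfrac1{12}<\tfrac23u<\tfrac16.\tag{1}$$
Write Y₀, Y₂ and Y_odd for the parts of Y that are 0 mod 4, 2 mod 4 and odd.

**Claim.** D contains no interval of length u/2.

Suppose that (α,β] ⊂ D has length u/2. Put δ = 1/4−u ∈ (0,1/12], so that μ(Y) ≥ 1/12+δ. The sumset U+U contains every multiple of 4 in Q = (4α,4β]. This interval has length λ = 1/2−2δ ≥ 1/3.

An element y ∈ Y₀ has no multiple in Q. So y > λ, and y lies in J_k = (4β/k, 4α/(k−1)] for some k ∈ {3,4,5}. Every y ∈ J_k satisfies y−4β/k ≤ (y−λ)/k, so J_k∩(0,1/2] has length at most 2δ/k.

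If J₃ meets (0,1/2], then 4α < 3/2−λ. In that case J₅ is empty, and J₄ has length at most max(0, 1/2−4λ/3)/4 ≤ δ/6. Whether or not J₃ meets (0,1/2], the total length available is therefore at most δ. Hence
$$\mu(Y_0)\le\delta/4.$$

The complement of (α,β] in (1/4,1/2] has length 1/8+δ/2. Thus
$$\tfrac1{12}+\delta\le\tfrac34(\tfrac18+\tfrac\delta2)+\tfrac\delta4,\qquad\text{so}\qquad \delta\le\tfrac1{36}.\tag{2}$$
We now estimate Y∖Y₀ more carefully on each side of (α,β].

*Below α.* Put ℓ₋ = α−1/4. If y ∈ Y₂, then 6y ∉ Q, so y ≤ 2α/3 or y > 2β/3. Inside (1/4,α], the first range has length at most ℓ₋/6, because α ≤ 5/12. The second has length at most (ℓ₋+δ)/3. Allowing all odd numbers as well, the mass of Y∖Y₀ below α is at most 5ℓ₋/8+δ/12.

*Above β.* Suppose Y has an element there. Let y be the least one and put ℓ = 1/2−y. Let x ≤ ℓ/2 be the mass of Y_odd∩(y,1/2].

Since y is a multiple of an element of A, (A3) gives μ(A∩(y,2y]) ≤ y/2. So U′ = A∩(2y,1] has mass at least u+x−y/2 = ℓ/2+x−δ.

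If the odd part of U′ has mass greater than ℓ/2, it meets both odd classes modulo 4, and we add these two classes. Otherwise the even part has mass at least x−δ, and we add its larger class modulo 4 to itself. In both cases (S1) gives μ(D∩(y,1/2]) ≥ x−δ.

The mass of Y∖Y₀ above β is therefore at most ℓ−x+δ. It is also at most x+ℓ/4. Averaging these bounds gives 5ℓ/8+δ/2.

Adding the estimates,
$$\tfrac1{12}+\delta\le\tfrac58(\tfrac18+\tfrac\delta2)+\tfrac\delta{12}+\tfrac\delta2+\tfrac\delta4=\tfrac5{64}+\tfrac{55}{48}\delta.$$
So δ ≥ 1/28. This contradicts (2) and proves the claim.

### Step 4: one odd class is large

Let Uᵢ be the part of U that is i mod 4, and let uᵢ be its mass. Put e = u₀+u₂ and w = u₁+u₃. The argument is symmetric in the two odd classes, so assume u₁ ≥ u₃. Note that U₀/2 and U₂/2 are subsets of D, consisting of even and odd numbers respectively.

We first show:

(∗) *If μ(D) < 3e/2, then D contains a progression of mass e with odd difference.*

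Let V be the larger of U₀ and U₂, and let V′ be the other. Then (S2) applies to V+V. If the resulting difference were divisible by 8, then (V+V)/4 would be disjoint from V′/2. This would give μ(D) ≥ 2μ(V)+μ(V′) ≥ 3e/2. So (∗) holds.

Suppose that e ≥ w, so that e ≥ u/2 ≥ 1/12. By (1), (∗) applies, and by Step 3 the difference is not 1. Since the progression lies in (1/4,1/2], its difference is 3 and e = 1/12. Consequently u = 1/6 and c = 1/3.

Up to null sets, D is now one class modulo 3 in (1/4,1/2], and Y is its complement. Also u₀ = u₂ = 1/24, by (S1). If D is the zero class, then μ(A∩12ℤ) ≥ u₀ > 1/36. If it is not, then μ(A∩3ℤ∩(0,1/2]) = μ(Y∩3ℤ) = 1/12 > 1/18. Both conclusions contradict (A1). Hence
$$w>u/2\ge\tfrac1{12},\qquad e<u/2<\tfrac18.$$

Next we show that
$$u_3>0\ \Longrightarrow\ u_3\le e-\tfrac1{12}.\tag{3}$$
If this fails, then μ(U₁+U₃) < w+u₃ by (1). So (S2) gives a progression of mass w in D. Its difference is at most 2, and by Step 3 it equals 2. The progression therefore misses U₀/2 or U₂/2, and μ(D) ≥ w+min(u₀,u₂). By (1), max(u₀,u₂) ≥ 1/12. Then (S1) gives μ(D) ≥ 1/6, contrary to (1).

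If u₃ = 0, then u₁ = w. Otherwise (3) gives u₁ ≥ w−e+1/12. In both cases 1/12 < u₁ ≤ 1/8.

### Step 5: conclusion

We have μ(U₁+U₁) ≤ 1/4 < 3u₁. By (S2), U+U contains all numbers 2 mod 4 in an interval R = (γ,γ+8u₁] ⊂ (1,2].

For y ∈ Y₂, the interval R lies between consecutive odd multiples of y. This forces y > 4u₁ > 1/3, and the two multiples must be 3y and 5y. Hence (γ+8u₁)/5 < y ≤ γ/3. Since γ ≤ 2−8u₁,
$$\mu(Y_2)\le\max(0,1-10u_1)/15\le\tfrac1{90}.\tag{4}$$

If e > 1/12 and μ(D) < 3e/2, the progression in (∗) is an interval. Every multiple of 4 of position less than 4e then has a multiple in U+U. Thus
$$e>\tfrac1{12}\ \text{ and }\ \mu(D)<\tfrac32e\ \Longrightarrow\ e+\mu(Y_0)\le\tfrac18.\tag{5}$$

In each of three cases, we now contradict the identity c = e+w+μ(Y₀)+μ(Y₂)+μ(Y_odd).

**Case (a): u₃ = 0.** Here w = u₁. Every number 2 mod 4 in (0,1/4] has an odd multiple in R. So Y₀ arises only from A∩4ℤ, and (A1) gives μ(Y₀) ≤ c/8.

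If e ≤ 1/12, it follows that e+μ(Y₀) ≤ c−5/24. If e > 1/12, then (1) gives μ(D) ≤ e+1/24 < 3e/2, and (5) gives the same bound.

For odd y ∈ Y∩(1/4,1/3] we have 6y ∈ (1,2]∖R. So these y have mass at most (1−8w)/12.

Let x be the mass of Y_odd∩(1/3,1/2]. If this set has least element a, then x ≤ (1/2−a)/2. Also x+w ≤ a/2 by (A3), because the odd numbers in (a,3a] are distinct modulo a. Hence x ≤ 1/8−w/2, which also holds if the set is empty. Together with (4), this gives
$$w+\mu(Y_{\rm odd})+\mu(Y_2)\le\tfrac5{24}-\tfrac w6+\tfrac1{90}<\tfrac5{24}.$$
The total is less than c, a contradiction.

**Case (b): u₃ > 0 and μ(D) ≥ 3e/2.** By (1) and (3),
$$\tfrac1{12}<e<\tfrac19,\qquad w\ge\tfrac1{12}+\tfrac e2>\tfrac18,\qquad u_1\ge\tfrac16-\tfrac e2>\tfrac19.$$
So Y₂ is null, by (4).

Apply (S3), with q = 4 and q = 8, to {(b−1)/2 : b ∈ U odd}. It shows that D has mass at least w/2 in the odd numbers and at least w/4 in 4ℤ. Therefore
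$$c\le e+w+(\tfrac18-\tfrac w2)+(\tfrac1{16}-\tfrac w4)=\tfrac u4+\tfrac{3e}4+\tfrac3{16}<\tfrac13.$$

**Case (c): u₃ > 0 and μ(D) < 3e/2.** By (3) and (5), e+μ(Y₀) ≤ 1/8.

The set U₁ has mass at least u₁−1/16 > 0 in each of its two classes modulo 8. Consider the sums 1+3 and 5+7 modulo 8. By (S1), the odd part of D has mass at least w/2 if U₃ meets both of its classes, and at least w−1/16 otherwise.

Also, (3) and u < 1/4 give w < 1/12+u₁/2. Hence
$$w+\mu(Y_{\rm odd})\le\max(\tfrac18+\tfrac w2,\tfrac3{16})\le\tfrac16+\tfrac{u_1}4.$$
Add the first bound in (4). The result is convex in u₁, and is less than 5/24 at both u₁ = 1/12 and u₁ = 1/8. So c < 1/8+5/24 = 1/3, a contradiction. ∎

## 4. Proof of Proposition 5 when rc ≥ 1−η

Put C = 5/3 if r = 6, and C = 2 otherwise. The next lemma uses standard digraph counts, of the kind familiar from Mantel's theorem and the Caccetta–Häggkvist problem.

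**Lemma 6.** Let S be a subset of a finite abelian group with 0 ∉ rS.

1. For any set W, at most |W|²/2 pairs (x,y) ∈ W² have y−x ∈ S.
2. If X ⊂ S and |S∖(S+a)| ≤ t for all a ∈ X, then |X| ≤ Ct.

*Proof.* Draw an arc x → y when y−x ∈ S. There are no loops.

If W spans no 2-cycle, part 1 is clear. Otherwise 0 ∈ 2S. Since r is a sum of 2s and 3s, we have 0 ∉ 3S, so there are no directed triangles. Each other vertex then has at most two arcs to or from a given 2-cycle. Removing the two vertices of that cycle loses at most 2|W|−2 arcs, and part 1 follows by induction.

In the digraph on X, each vertex has at most t non-out-neighbours, counting itself. Part 1 gives |X|−t ≤ |X|/2, that is, |X| ≤ 2t.

If r = 6, there are neither 2-cycles nor directed triangles. We may assume d = |X|−t > 0. Choose v ∈ X of in-degree at least d. Some out-neighbour v′ of v sends arcs to at most half of the out-neighbours of v. It sends none to the in-neighbours of v, which form a disjoint set. Hence t ≥ d/2+d, and |X| ≤ 5t/3. ∎

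Write ν = rμ, and suppose that ν(A∩(0,1/2]) > 0. Choose s ∈ A of position in (0,1/2) with ν(A∩(0,s]) < 0.001. Delete the elements below s, and the other elements within ω of s. The remaining set, still called A, satisfies
$$M:=\nu(A)>1-\eta-0.001>0.856.\tag{6}$$

Put F(x) = ν(A∩(x,1]). By (A1),
$$F(x)\ge(1-\eta)(1-x)\qquad(s\le x\le1).\tag{7}$$

Let S be the set of residues of A∖{s} modulo s. Then 0 ∉ rS and ν(S) ≤ s. In particular, A has ν-mass at most s in every interval of length s.

Put Δ(a) = ν(S∖(S+a)). For x ≥ 0, the interval (s,x] can be covered by at most x/s intervals of length s. So Lemma 6 gives
$$\Delta\le t\text{ on }A\cap(s,x)\ \Longrightarrow\ \nu(A\cap(s,x])\le Ct\,x/s.\tag{8}$$
If x ≤ 2s, one interval suffices, and the mass is also at most Ct.

**Lemma 7.** Let a ∈ A and 0 < z ≤ min(a,1−2a). For every integer j ≥ z/s,
$$F(1-a-z)\le a+j(s-\Delta(a)).\tag{9}$$

*Proof.* The interval (1−a−z,1] lies above a and has length at most 2a. By (A3), the elements b ∈ A∩(1−z,1] with b−a ∈ A have ν-mass at least F(1−a−z)−a. Their residues modulo s lie in S∩(S+a), which has ν-mass at most s−Δ(a). Each residue occurs at most j times. ∎

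Taking z = js and using (7), we obtain
$$\Delta(a)\le\eta(s+a/j)\qquad\text{whenever }j\ge1\text{ and }js\le\min(a,1-2a).\tag{10}$$
We also have
$$\Delta(a)\le\eta(3-2\eta)s\qquad\text{for all }a\in A\text{ with }a\le\tfrac13.\tag{11}$$
There are three ranges to check.

* If a ≤ 2(1−η)s, use (10) with j = 1.
* If 2(1−η)s ≤ a ≤ 2s, use (7) and (9) with z = a and j = 2. They give Δ(a) ≤ s−(1−2η)a/2.
* If a ≥ 2s, use (10) with j = ⌊a/s⌋. It gives Δ(a) ≤ 5ηs/2.

Put p = (1−s)/2. We contradict (6) in each of four ranges of s.

### Case A: s ≤ 0.23

Put θ = 0.39 if r = 6, and θ = 0.35 otherwise. Then θ > η(3−2η). Define
$$E=(1-C\theta)(p-s)+\theta s.$$
For r = 6 we have E = 0.175−0.135s. Otherwise E = 0.15−0.1s. In both cases E > η+0.001. Also p−s ≥ 0.155 > η+0.001. So it suffices to prove that 1−M ≥ min(E, p−s).

Suppose that some b ∈ A∩[s,p] satisfies r|S∖(S+b)| > θs, where s denotes the integer itself. Take the least such b. Then Δ(b) ≥ θs, and Δ ≤ θs on the earlier elements. By (11), b > 1/3.

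Put j = ⌊(1−2b)/s⌋ ≥ 1 and x = 1−b−(j+1)s. Then 0 < x < b and x ≥ (1−js)/2−s. By (9),
$$F(x)\le s+F(1-b-js)\le1-x-j\theta s.$$
Together with (8), this gives
$$1-M\ge(1-C\theta)\Big(\frac{1-js}2-s\Big)+j\theta s\ge E.$$
The last step holds because the middle expression increases with j.

If there is no such b, let a maximise Δ on A∩[s,p], and put t = Δ(a) ≤ θs. Since 1−a−s ≥ p, there is an integer k ≥ 1 such that x = 1−a−ks lies in (p−s,p]. By (9),
$$F(x)\le(k-1)s+F(1-a-s)\le1-x-t.$$
So (8) gives 1−M ≥ (1−Ct/s)(p−s)+t. This is linear in t ∈ [0,θs], with endpoint values p−s and E.

### Case B: 0.23 < s ≤ 1/4

Let a maximise Δ on {s}∪(A∩(s,1−3s]), and put t = Δ(a). By (10), t ≤ η(1−2s). Since 1−3s ≤ 2s, Lemmas 6 and 7 give
$$M\le Ct+s+F(1-a-s)\le Ct+2s+a-t\le1-s+\eta(1-2s)<0.85.$$

### Case C: 1/4 < s ≤ 1/3

Put t = 0.7η. If Δ ≤ t on A∩(s,1−2s], then M ≤ Ct+2s ≤ 0.175+2/3 < 0.85.

Otherwise let b be the least element there with r|S∖(S+b)| > tN. By (10), every element a ≤ p has Δ(a) ≤ 2η/3 < t. Hence p < b < 1/2. Apply (9) with z = 1−2b and j = 1 to get F(b) ≤ b+s−t ≤ 1−s−t. So
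$$M\le Ct+1-s-t\le\tfrac34+t\le0.85.$$

### Case D: 1/3 < s < 1/2

Put v = F(1/2). For a ∈ A∩[s,1/2], call b ∈ A a *partner* of a if b > a and a+b ∈ A. By (A3), the partners of a have ν-mass at least F(a)−a ≥ F(a)−1/2.

Count these pairs in both orders. The number of (a,b) ∈ A² with a+b ∈ A, multiplied by (r/N)², has limit at least
$$2\int_v^M(y-\tfrac12)_+\,dy=(M-\tfrac12)^2-(v-\tfrac12)_+^2,$$
where y₊ = max(y,0).

In such a pair a, b ≤ 1−s < 2s, so distinct pairs give distinct pairs of residues (b,a+b) modulo s. Part 1 of Lemma 6, with W = S, bounds the same limit by s²/2.

Suppose that v > 1/2. The least element of A above N/2 has position at least v, by (A3). The largest element of A not exceeding N/2 has a partner, so s+v ≤ 1. Thus in all cases (v−1/2)₊ ≤ 1/2−s, and
$$(M-\tfrac12)^2\le\tfrac12s^2+(\tfrac12-s)^2\le\tfrac18.$$
So M < 0.854. This completes the proof of Proposition 5. ∎

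## 5. Proofs of the theorems

Assume the hypothesis of Proposition 5. It holds automatically for r = 2. It also holds for r ≥ 6, since c ≥ 1/(r+1).

For 0 < κ < c, choose a ∈ A with μ(A∩(0,a]) = κ. By the proposition, its position exceeds 1/2. So (A3) gives
$$c-\kappa\le\min(a/r,\,1-a)\le\frac1{r+1}.$$
Letting κ → 0, we find that c = 1/(r+1) and that A∩(0,r/(r+1)] is null.

The sequence and the ultrafilter were arbitrary. So, returning to ordinary notation, we have proved:

(†) *Any sequence of r-admissible sets A ⊂ [N] with |A| ≥ N/(r+1)−o(N) contains all but o(N) integers of I = (rN/(r+1), N].*

**Proof of Theorem 3.** Let r ∈ {3,4,5} and suppose that c ≥ 7/(8r). Then the argument above gives c = 1/(r+1) < 7/(8r), a contradiction. ∎

**Proof of Theorem 2.** If the theorem fails, there are ε > 0 and a sequence as in (†) with min A < (r/(r+1)−ε)N.

Each integer of
$$\Big[\frac{r^2N}{r+1}+\frac{\varepsilon N}3,\ rN-\frac{\varepsilon N}3\Big]$$
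has ≫ N^{r−1} representations as a sum of r integers of I. Only o(N^{r−1}) of them use a repeated term or a term outside A. So each of these integers is a sum of r distinct elements of A∩I. The interval contains a multiple of min A, which is a contradiction. ∎

**Proof of Theorem 1.** Put K = r(r−1)/2 for f_r, and K = 0 for f̃_r.

*Lower bound.* Take the largest ⌈(N+K)/(r+1)⌉ integers of [N]. Each of them, a, satisfies (r+1)a > rN−K. So every permitted sum of r larger elements lies strictly between ra and (r+1)a.

*Upper bound.* Let A be extremal and let s = min A. By the lower bound and Theorem 2, s = rN/(r+1)+o(N). Put
$$Z=\{N-b:b\in A,\ b>s\}\subset[0,N-s-1].$$
Let h be the number of integers of this interval that are missing from Z, and put m = rN−(r+1)s. Both h and m are o(N). The number m is not a permitted sum of r elements of Z, because the corresponding elements of A would sum to (r+1)s.

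We claim that m < rh+K. Suppose not.

In the distinct case, the r−2 smallest elements of Z have sum at most (r−2)h+(r−2)(r−3)/2. Subtracting them from m leaves m′ ≥ 2h+2r−3. There are at least h+r−1 disjoint pairs {z, m′−z} with 0 ≤ z < m′/2, and all lie in [0,N−s−1]. At most h+r−2 of them contain a missing or already used number. So some pair completes a representation of m.

In the repeated case, subtract r−2 copies of min Z, which is at most h. This leaves m′ ≥ 2h. There are at least h+1 disjoint sets {z, m′−z} with 0 ≤ z ≤ m′/2, and one of them lies in Z. This again represents m.

The claim follows, and therefore
$$(r+1)(|A|-1)=(r+1)(N-s-h)=N+m-(r+1)h\le N+K-1.$$
Hence |A| ≤ ⌈(N+K)/(r+1)⌉. ∎
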